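\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage[noend]{algpseudocode}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Pwb}{P_{\mathrm{wb}}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\In}{\mathit{In}}
\newcommand{\New}{\mathit{New}}
\newcommand{\Lost}{\mathit{Lost}}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\wtr}[1]{\stackrel{#1}{\Longrightarrow}}
\DeclareMathOperator{\wpre}{wpre}
\DeclareMathOperator{\Reach}{Reach}
\DeclareMathOperator{\Base}{Base}
\DeclareMathOperator{\Split}{Split}
\DeclareMathOperator{\Scan}{Scan}
\DeclareMathOperator{\Mark}{Mark}
\DeclareMathOperator{\level}{level}
\DeclareMathOperator{\inert}{inert}
\DeclareMathOperator{\last}{last}
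\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\WB}{WB}
\DeclareMathOperator{\BasicWB}{BasicWB}

\begin{document}

\title{\Large\bf An Output-Sensitive Weak Bisimulation Algorithm\\
based on Partition-Relation Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Strong and branching bisimilarity on a transition system with $n$ states
and $m$ transitions can be computed in $O(m\log n)$-time. No comparable
bound is known for weak bisimilarity, Milner's observational equivalence.
Let $k$ and $e$ be the numbers of states and transitions of the smallest
weakly bisimilar system. For a fixed alphabet, the available algorithms
either saturate the transition relation by matrix multiplication or
search the system once per block, in $O(km)$-time. A preliminary
reduction modulo branching bisimilarity helps only if that finer quotient
is small. We give a deterministic algorithm that runs in
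$O(m\log k+ke)$-time and linear space. It is obtained from Groote and
Vaandrager's algorithm for branching bisimilarity by keeping an order on
the blocks, in the manner of Ranzato and Tapparo's simulation algorithm,
and letting this order decide which splits are allowed. As a consequence,
an implementation of size $M$ can be checked against a specification of
size $N\leq M$ in $O(M\log N+N^2)$-time, in place of $O(MN)$. Under the
$k$-Cycle Hypothesis this is optimal up to subpolynomial factors, so that
weak bisimilarity is strictly harder than branching bisimilarity.
\end{abstract}

\section{Introduction}

Equivalence checking verifies a concurrent system by hiding its internal
actions and comparing what remains with a specification. The classical
notion of comparison is weak bisimilarity~\cite{mil89}, where a step may
be answered by the same step surrounded by any number of silent steps.
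The same equivalence serves to shrink the components of a system before
they are composed. In both uses, the input may be far larger than the
behaviour that it shows to an observer. One would therefore like an
algorithm that is nearly linear in the input, and whose remaining cost
depends only on the size of this behaviour.

\paragraph*{State of the Art.}
Consider a labelled transition system with $n$ states, all reachable, and
$m$ transitions over an alphabet $\Act$, which in this paragraph is fixed.
Let $\Pwb$ be its partition into weak bisimilarity classes. There is a
unique smallest weakly bisimilar system~\cite{elo91,etv97}. It has
$k=|\Pwb|$ states, and we write $e$ for its number of transitions.

Paige and Tarjan~\cite{pt87} compute strong bisimilarity in
$O(m\log n)$-time. For branching bisimilarity~\cite{gw96}, which lies
between the strong and the weak equivalence, the $O(mn)$ bound of Groote
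and Vaandrager~\cite{gv90} was lowered to $O(m\log n)$ by Groote, Jansen,
Keiren and Wijs~\cite{gjkw17}, with later simplifications
in~\cite{jgkw20,gj25}. Weak bisimilarity has not followed. Kanellakis and
Smolka~\cite{ks90} reduce it to strong bisimilarity on the saturated
system, which may have $\Theta(n^2)$ transitions and is obtained by a
transitive closure. This takes $n^{\omega+o(1)}$-time, where $\omega$ is
the exponent of matrix multiplication. The bound $O(mn)$ is due to
Ranzato and Tapparo~\cite{rt08} and to Li~\cite{li09}; see the account
in~\cite{gw16}. More precisely, using each block once as a splitter costs
$O(km)$. It is common to reduce the system modulo branching bisimilarity
first~\cite{jgkw20}, which gives $O(m\log n+km_{\mathrm{br}})$ if that
quotient has $m_{\mathrm{br}}$ transitions. However, $m_{\mathrm{br}}$ may
be of order $m$ while $k$ and $e$ are of order $\sqrt m$
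(Example~\ref{ex:gap}).

The lower bounds known to us are inherited from strong bisimilarity. They
are of order $m\log n$ and apply only to partition refinement
algorithms~\cite{bbg17,gmv23}. Groote and Martens~\cite{gm24} derived a
conditional quadratic bound for simulation, and reported that they had
not succeeded in extending their technique to other problems. To our
knowledge, it has thus remained open whether weak bisimilarity can be
decided in near-linear time, even against a small specification.

\paragraph*{Main Contributions.}
We answer this question with an algorithm, called $\WB$, and a matching
conditional lower bound.
\begin{itemize}
\item[--] $\WB$ computes $\Pwb$ and the smallest equivalent system in
$O(m\log k+|\Act|\,ke)$-time and $O(m)$ words of space
(Theorem~\ref{th:complexity}). For a fixed alphabet, this is never above
the bounds $O(km)$ and $O(m\log n+km_{\mathrm{br}})$, and it can be
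polynomially below both.
\item[--] Two systems of sizes $M\geq N$ can be compared in
$O(M\log N+|\Act|N^2)$-time (Corollary~\ref{co:check}). The two sizes
contribute additively rather than multiplicatively.
\item[--] An $O(N^{2-\varepsilon})$ algorithm for two systems of size $N$
would refute the $k$-Cycle Hypothesis (Theorem~\ref{th:lower}). Under this
hypothesis, the complexity of the comparison is $(M+N^2)^{1\pm o(1)}$.
\end{itemize}
The upper bounds are unconditional. On a system that is already minimal,
our bound is $O(mn)$, as before.

The starting point is Ranzato and Tapparo's simulation
algorithm~\cite{rt10}. It represents a preorder on states by a
partition-relation pair, that is, by a partition together with an order
on its blocks. Every splitter belongs to a forward complete shell, so the
partition never becomes finer than the final one, and the work on the
order can be charged to the final quotient. We apply this idea to silent
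reachability, the preorder that saturation computes explicitly. The order
on blocks singles out the \emph{essential} edges of the current quotient,
those not implied by other edges. For such an edge, a weak transition can
only be realized by silent steps inside one block followed by a single
further step. The weak splitter then coincides with the branching one,
which can be applied in time proportional to the lighter half. Moreover,
no intermediate quotient has more essential edges than the final one.
This lets us store the order in $O(k+e)$ words and consult it without
visiting any state.

Several other ingredients are borrowed. Essential transitions were
introduced by Eloranta, Tienari and Valmari~\cite{elo91,etv97} to remove
redundancy from the \emph{final} quotient. Discarding dominated
transitions is also familiar from simulation
algorithms~\cite{bg03,cec17}. Our scan for essential edges adapts the
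transitive reduction algorithm of Goral\v{c}\'{\i}kov\'a and
Koubek~\cite{gk79}. Bottom states come from~\cite{gv90}, transition
counters from~\cite{pt87}, and the pair of alternating searches
from~\cite{gjkw17}. The latter cannot be used as it stands, because an
edge may be ignored for a long time and then become essential. We handle
this with a lazy stability test.

\section{Background}

\subsection{Preliminaries}

\paragraph*{Notations.}
We write $\log k$ for $\max(1,\log_2 k)$. Algorithms run on a RAM with
words of logarithmic length, and space is counted in words.

\paragraph*{Partitions.}
If $P$ is a partition of a set $\Sigma$, then $P(s)$ is the block that
contains $s$. We write $P\preceq Q$ when each block of $P$ lies in a block
of $Q$.

\paragraph*{Transition Systems.}
A labelled transition system (LTS) consists of a finite nonempty set
$\Sigma$ of $n$ states, a set $\Act$ of actions that contains the silent
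action $\tau$, and a set of $m$ transitions $s\tr{a}t$. Its size is $n+m$.
Actions other than $\tau$ are visible, and we assume that each of them
labels some transition. We write $s\wtr{\tau}t$ if a possibly empty path
of $\tau$-transitions leads from $s$ to $t$. For visible $a$, we write
$s\wtr{a}t$ if $s\wtr{\tau}s'\tr{a}t'\wtr{\tau}t$ for some $s',t'$. The
weak predecessor transformers are
\[
\wpre_a(Y)=\{s\in\Sigma\mid \exists t\in Y.\ s\wtr{a}t\}
\qquad(a\in\Act,\ Y\subseteq\Sigma).
\]
They preserve unions, and
$\wpre_\tau\circ\wpre_a=\wpre_a\circ\wpre_\tau=\wpre_a$.

\subsection{Weak Bisimilarity}

A symmetric relation on $\Sigma$ is a weak bisimulation if, whenever it
relates $s$ to $t$ and $s\tr{a}s'$, it relates $s'$ to some $t'$ with
$t\wtr{a}t'$. The largest weak bisimulation is an equivalence $\approx$,
called weak bisimilarity. Its classes form the partition $\Pwb$, and
$k=|\Pwb|$. Two systems with initial states are weakly bisimilar if these
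states are related by $\approx$ in the disjoint union.

States on a common $\tau$-cycle are weakly bisimilar. In linear time we
can contract the strongly connected components of the $\tau$-transitions
and delete $\tau$-loops and duplicate transitions. Every state is weakly
bisimilar to its image. Hence \emph{we assume from now on that there are
no $\tau$-cycles}.

\subsection{Abstract Interpretation}

Only a little terminology is needed. An abstract domain is a family of
subsets of $\Sigma$ that contains $\Sigma$ and is closed under
intersection. It is forward complete for an operator if it is closed
under that operator. Its forward complete shell for a set of operators is
the least domain that includes it and is forward complete for all of
them~\cite{gq01,rt07}.

\section{Weak Bisimilarity as a Forward Complete Shell}

The following standard fact is phrased as in~\cite{rt07}.

\begin{theorem}\label{th:shell}
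\begin{itemize}
\item[{\rm (i)}] If $Y$ is a union of blocks of $\Pwb$, then so is
$\wpre_a(Y)$ for every $a\in\Act$.
\item[{\rm (ii)}] Let $P$ be a partition such that $\wpre_a(D)$ is a union
of blocks of $P$ for all $a\in\Act$ and $D\in P$. Then $P\preceq\Pwb$.
\end{itemize}
Thus the unions of blocks of $\Pwb$ form the forward complete shell of
$\{\Sigma\}$ for complement and the transformers $\wpre_a$.
\end{theorem}
\begin{proof}
(i) Let $s\approx t$ and $s\wtr{a}s'\in Y$. Answering the transitions of
this path one by one gives $t\wtr{a}t'$ with $t'\approx s'$, so that
$t'\in Y$.

(ii) Let $P(s)=P(t)$ and $s\tr{a}s'$. The set $\wpre_a(P(s'))$ contains
$s$, and hence $t$. So the equivalence of $P$ is a weak bisimulation.

Finally, a domain closed under complement consists of the unions of
blocks of some partition. If it is also closed under all $\wpre_a$, then
(ii) applies to this partition.
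\end{proof}

\section{Partition-Relation Pairs}\label{sec:pairs}

Let $P$ be a partition of $\Sigma$. A $\tau$-transition is \emph{inert} if
both its ends lie in one block. A triple $(B,a,C)$ with $B,C\in P$ is an
\emph{edge} of $P$ if some non-inert $a$-transition leads from $B$ to $C$.
We write $B\geq C$ if a possibly empty path of $\tau$-edges leads from $B$
to $C$, and $B>C$ if in addition $B\neq C$. The partition-relation pair
$\langle P,\geq\rangle$ approximates silent reachability from above:
\[
s\wtr{\tau}t\quad\text{implies}\quad P(s)\geq P(t).
\]
We call $P$ \emph{acyclic} if its $\tau$-edges form no cycle. Then $\geq$
is a partial order, and a $\tau$-path with both ends in one block stays in
that block.

Let $P$ be acyclic. An edge $(B',a,C')$ \emph{dominates} an edge $(B,a,C)$
if $B\geq B'$ and $C'\geq C$. This is a partial order on the edges with
label $a$. An edge is \emph{essential} if no other edge dominates it.

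A $\tau$-edge $(B,\tau,C)$ is essential exactly when no block $Y$ satisfies
$B>Y>C$. Indeed, another dominating edge has an end that is such a block.
Conversely, given such a $Y$, the first edge of a path from $B$ to $Y$
dominates $(B,\tau,C)$. It follows that a longest path of $\tau$-edges
between two blocks consists of essential edges. Since every edge is
dominated by an essential one, we obtain:
\begin{itemize}
\item[$(*)$] For every edge $(B,a,C)$ there is a path of essential edges
from $B$ to $C$ whose labels spell a word of $\tau^*a\tau^*$.
\end{itemize}

For an edge $(B,a,C)$, let $\Reach(B,a,C)$ be the set of states of $B$
from which inert transitions lead to a state with an $a$-transition into
$C$. The edge is \emph{stable} if $\Reach(B,a,C)=B$. A \emph{bottom state}
is one without outgoing inert transitions. As there are no $\tau$-cycles,
an edge is stable iff every bottom state of $B$ has an $a$-transition
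into $C$.

\begin{lemma}\label{le:local}
If $P$ is acyclic and $(B,a,C)$ is essential, then
$\Reach(B,a,C)=B\cap\wpre_a(C)$.
\end{lemma}
\begin{proof}
The inclusion $\subseteq$ is clear. Let $s\in B$ and $s\wtr{a}t\in C$. On
this path, let $s'\tr{a}t'$ be the visible transition if $a\neq\tau$, and
the first non-inert transition if $a=\tau$. The latter exists because
$B\neq C$ in that case. The edge $(P(s'),a,P(t'))$ dominates $(B,a,C)$, so
the two are equal. The $\tau$-path from $s$ to $s'$ has both ends in $B$
and is therefore inert.
\end{proof}

\begin{lemma}\label{le:stable}
If $P$ is acyclic and all its essential edges are stable, then
$P\preceq\Pwb$.
\end{lemma}
\begin{proof}
A stable edge $(B,a,C)$ satisfies $B\subseteq\wpre_a(C)$. By $(*)$, the
same inclusion holds for every edge. So each non-inert transition of a
state can be answered by all the states of its block. An inert transition
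is answered by the empty path.
\end{proof}

The number of edges of a partition may be much larger than its number of
essential edges. The next lemma is the reason why only the latter enters
our time bound.

\begin{lemma}\label{le:persist}
Let $P'\preceq P$ both be acyclic. For every essential edge $(B,a,C)$ of
$P$ there is an essential edge $(B',a,C')$ of $P'$ with $B'\subseteq B$
and $C'\subseteq C$.
\end{lemma}
\begin{proof}
A transition that witnesses $(B,a,C)$ gives an edge of $P'$ from a
sub-block of $B$ to a sub-block of $C$. Replace it, by $(*)$, with a path
of essential edges of $P'$. On this path choose $(B',a,C')$ as the visible
edge if $a\neq\tau$. If $a=\tau$, choose an edge whose ends lie in
different blocks of $P$. The blocks of $P$ that contain $B'$ and $C'$ are
the ends of an $a$-edge of $P$ that dominates $(B,a,C)$. Hence they are $B$
and $C$.
\end{proof}

Theorem~\ref{th:basic} will show that $\Pwb$ is acyclic. We let $e_a$ be
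the number of its essential edges with label $a$, and $e=\sum_a e_a\leq m$.
If all states are reachable from an initial state, then the blocks and
essential edges of $\Pwb$ form the smallest weakly bisimilar
LTS~\cite{elo91,etv97}, which agrees with the notation of the
introduction. In that case $n\leq m+1$, and $(*)$ gives $k\leq e+1$.

\section{Groote and Vaandrager's Algorithm}

The algorithm of~\cite{gv90} starts from the partition with a single
block. As long as some edge $(B,a,C)$ is unstable, it applies the
following operation. We keep partitions as lists.
\begin{quote}
$\Split(B,a,C)$: replace $B$, in place, by $R=\Reach(B,a,C)$ followed by
$L=B\smallsetminus R$.
\end{quote}
The result is the partition into branching bisimilarity classes. For weak
bisimilarity, some of these splits are unsound.

\begin{example}
Let $\Sigma=\{1,2,3,4\}$ with transitions $1\tr{a}3$, $2\tr{a}3$,
$2\tr{a}4$, $3\tr{\tau}4$ and $3\tr{b}4$. Two splits lead to the list
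$\langle\{1,2\},\{3\},\{4\}\rangle$, which is $\Pwb$. The edge
$(\{1,2\},a,\{4\})$ is unstable, so Groote and Vaandrager's algorithm goes
on to separate $1$ from $2$. This edge is not essential: since
$\{3\}>\{4\}$, it is dominated by $(\{1,2\},a,\{3\})$. \qed
\end{example}

\section{A New Weak Bisimulation Algorithm}

\subsection{The Basic Algorithm}

The procedure $\BasicWB$ starts from $P=\langle\Sigma\rangle$ and, while
some \emph{essential} edge $(B,a,C)$ is unstable, calls $\Split(B,a,C)$.
It maintains the following invariant.
\begin{itemize}
\item[$\Inv_1$:] $\Pwb\preceq P$, and every $\tau$-edge leads from an
earlier to a later block of the list $P$.
\end{itemize}

\begin{theorem}\label{th:basic}
Splitting on an unstable essential edge preserves $\Inv_1$. The procedure
$\BasicWB$ returns $\Pwb$ after $k-1$ splits. In particular, $\Pwb$ is
acyclic and its essential edges are stable.
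\end{theorem}
\begin{proof}
The set $R$ is nonempty because $(B,a,C)$ is an edge, and $L$ is nonempty
because this edge is unstable. By Lemma~\ref{le:local},
$R=B\cap\wpre_a(C)$, which is a union of blocks of $\Pwb$ by
Theorem~\ref{th:shell}~(i). No $\tau$-transition leads from $L$ to $R$, by
the definition of $R$. So $\Inv_1$ is preserved. Each split adds one
block, and on termination Lemma~\ref{le:stable} gives $P\preceq\Pwb$.
\end{proof}

\subsection{The Final Algorithm}

The algorithm $\WB$ in Figure~\ref{fig:wb} finds the essential edges one
target block at a time, without storing the relation $\geq$. It keeps the
\emph{splitting tree}. The nodes of this tree are all the sets that have
been blocks, the children of a split block are its two halves, and the
leaves are the current blocks. There are at most $2k-1$ nodes.

Each block $D$ has a level in $\{0,1,2\}$ and may own lists $\In_a(D)$ of
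nodes. The list $\In_\tau(D)$ is \emph{complete} if $\level(D)\geq1$. For
visible $a$, the list $\In_a(D)$ is complete if $\level(D)=2$. A list
records the sources of the essential edges into $D$ at the time when it
was built. It is not revised when these sources are split later on. When
$D$ itself is split, its lists are discarded and both halves get
level~$0$.

\begin{figure}[t]
\small
\hrule\smallskip
\begin{algorithmic}[1]
\Procedure{$\WB$}{}
 \State $P:=\langle\Sigma\rangle$; \ $\level(\Sigma):=0$
 \While{some block has level less than $2$}
  \If{some block has level $0$}
    \State $D:=$ the first block of level $0$; \ $A:=\{\tau\}$
  \Else
    \State $D:=$ the first block of level $1$; \
           $A:=\Act\smallsetminus\{\tau\}$
  \EndIf
  \State call $\Scan(a,D)$ for each $a\in A$, stopping at the first
         answer \textit{false}
  \If{no call answered \textit{false}} $\level(D):=\level(D)+1$
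  \Else\ discard the lists built in this iteration
  \EndIf
 \EndWhile
\EndProcedure
\Statex
\Procedure{$\Scan$}{$a,D$}
 \State $\In_a(D):=\varnothing$; \ unmark all nodes
 \If{$a\neq\tau$}
  \State call $\Mark(W)$ for all $W\in\In_\tau(D)$
  \State $\mathit{Above}:=$ the set of marked blocks; \ unmark all nodes
  \State call $\Mark(W)$ for all $Y\in\mathit{Above}$ and $W\in\In_a(Y)$
 \EndIf
 \For{$B\in P$, from the last block to the first}
  \If{$B$ is unmarked and $(B,a,D)$ is an edge}
   \State test $(B,a,D)$ for stability
   \If{it is unstable} $\Split(B,a,D)$; \ \Return \textit{false}
   \EndIf
   \State add $B$ to $\In_a(D)$; \ $\Mark(B)$
  \EndIf
 \EndFor
 \State \Return \textit{true}
\EndProcedure
\Statex
\Procedure{$\Mark$}{$W$}
 \If{$W$ is unmarked}
  \State mark $W$
  \If{$W$ is a leaf} call $\Mark(W')$ for all $W'\in\In_\tau(W)$
  \Else\ call $\Mark(W')$ for both children $W'$ of $W$
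  \EndIf
 \EndIf
\EndProcedure
\end{algorithmic}
\smallskip\hrule
\caption{The Weak Bisimulation Algorithm $\WB$.}\label{fig:wb}
\end{figure}

Define $\Base_\tau(D)=D$ and, for visible $a$,
$\Base_a(D)=\wpre_a(\wpre_\tau(D)\smallsetminus D)$. Besides $\Inv_1$, the
algorithm maintains two invariants.
\begin{itemize}
\item[$\Inv_2$:] If $\In_a(D)$ is complete, then $\wpre_a(D)$ is a union
of blocks and
\[
\textstyle
\wpre_a(D)=\Base_a(D)\cup\bigcup_{W\in\In_a(D)}\wpre_\tau(W).
\]
\item[$\Inv_3$:] The members of a stored list $\In_a(D)$ are distinct
blocks $W$ of the partition that was current when the list was built, and
each $(W,a,D)$ is an essential edge of that partition.
\end{itemize}
Both concern fixed sets of states, so later splits cannot invalidate
them. Since blocks are split in place, $\Inv_1$ and $\Inv_3$ imply that
all blocks contained in a member of $\In_\tau(D)$ precede $D$.

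\begin{lemma}\label{le:mark}
Assume $\Inv_1$, $\Inv_2$ and $\Inv_3$.
\begin{itemize}
\item[{\rm (i)}] If $\level(Y)\geq1$, then $\wpre_\tau(Y)$ is the union of
the blocks $B\geq Y$.
\item[{\rm (ii)}] Let $W_1,\dots,W_r$ be nodes such that all blocks
contained in them, and all earlier blocks, have level at least $1$. If
$\Mark(W_1),\dots,\Mark(W_r)$ are called with no initial marks, then the
union of the marked blocks is $\bigcup_i\wpre_\tau(W_i)$.
\item[{\rm (iii)}] If all blocks have level at least $1$ and all blocks
before $D$ have level $2$, then for visible $a$,
\[
\textstyle
\Base_a(D)=\bigcup_{Y>D}\ \bigcup_{W\in\In_a(Y)}\wpre_\tau(W).
\]
\end{itemize}
\end{lemma}
\begin{proof}
(i) The set $\wpre_\tau(Y)$ is a union of blocks, and each of them is
$\geq Y$. Conversely, a block with a $\tau$-edge to a block inside this
set meets the set, and so lies inside it. Now use induction on the length
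of a path from $B$ to $Y$.

(ii) $\Mark$ is a depth-first search in the graph that links an inner node
to its children and a leaf $Y$ to the members of $\In_\tau(Y)$. It is
enough to show that the leaves reachable from a leaf $Y$ have union
$\wpre_\tau(Y)$. The leaves below members of $\In_\tau(Y)$ precede $Y$. By
induction along $P$, the union in question is
$Y\cup\bigcup_{W\in\In_\tau(Y)}\wpre_\tau(W)$, and $\Inv_2$ applies.

(iii) We use induction on the position of $D$. By (i),
$\Base_a(D)=\bigcup_{Y>D}\wpre_a(Y)$. Every $Y>D$ precedes $D$, so $\Inv_2$
expands $\wpre_a(Y)$ into $\Base_a(Y)$ and the sets $\wpre_\tau(W)$ with
$W\in\In_a(Y)$. By the inductive hypothesis, $\Base_a(Y)$ is the union of
the corresponding sets for the blocks $Y'>Y$, and these satisfy $Y'>D$.
\end{proof}

\begin{lemma}\label{le:scan}
Assume that the invariants hold when $\WB$ calls $\Scan(a,D)$. An edge
$(B,a,D)$ reached by the for-loop is tested iff it is essential. If the
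call returns \textit{true}, then $\In_a(D)$ has the properties stated in
$\Inv_2$.
\end{lemma}
\begin{proof}
Let $U$ be the union of the marked blocks during the for-loop. If
$a=\tau$, all blocks before $D$ have level at least $1$, and only such
blocks are added to $\In_\tau(D)$. If $a\neq\tau$, then $\Inv_2$ and
Lemma~\ref{le:mark}~(i),~(ii) give $\mathit{Above}=\{Y\mid Y>D\}$, and
Lemma~\ref{le:mark}~(iii) applies. So at every step of the loop,
\[
\textstyle U=U_0\cup\bigcup_{W\in\In_a(D)}\wpre_\tau(W),
\]
where $U_0=\varnothing$ if $a=\tau$ and $U_0=\Base_a(D)$ otherwise. In
particular, $U$ is a union of blocks with $\wpre_\tau(U)=U$. This has the
first of the following consequences; the second is clear from the code.
\begin{itemize}
\item[(a)] If $B\geq B'$ and $B'$ is marked, then $B$ is marked.
\item[(b)] A block with an $a$-edge to $D$ is marked once the loop has
passed it.
\end{itemize}

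Suppose that $(B,a,D)$ is not essential. There are two cases. In the
first, some block $B'<B$ has an $a$-edge to $D$. This always occurs when
$a=\tau$: take the last edge of a path from $B$ to $D$ through a third
block. As $B'$ comes after $B$ in $P$, the loop has passed it, and $B$ is
marked by (b) and (a). In the second case, $a$ is visible and there is an
edge $(B',a,D')$ with $B\geq B'$ and $D'>D$. By Lemma~\ref{le:mark}~(i),
$D'\subseteq\wpre_\tau(D)\smallsetminus D$, so $B'$ meets $U_0$ and is
marked. By (a), so is $B$. In both cases the edge is not tested.

Conversely, suppose that $B$ is marked when the loop reaches it. If $B$
meets $\wpre_\tau(W)$ for some $W\in\In_a(D)$, then $B>W$ and $(W,a,D)$
dominates $(B,a,D)$. Otherwise $B$ meets $U_0$. Then a state of $B$ has a
weak $a$-transition into $\wpre_\tau(D)\smallsetminus D$. Its visible step
gives an edge $(B',a,D')$ with $B\geq B'$ and $D'>D$. In both cases
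$(B,a,D)$ is not essential.

Finally, let the call return \textit{true}. Every $W\in\In_a(D)$ passed the
test, so $W\subseteq\wpre_a(D)$. Hence
$\Base_a(D)\cup U\subseteq\wpre_a(D)$. For the converse, let
$s\in\wpre_a(D)\smallsetminus\Base_a(D)$. Then $s\wtr{\tau}s'\tr{a}t'$ for
some $t'\in D$, where the last transition is not inert. For $a=\tau$, take
the transition by which a path from $s$ enters $D$. For visible $a$, the
target of the visible step is in $\wpre_\tau(D)$, and it is in $D$ because
$s\notin\Base_a(D)$. By (b), $s'\in U$, and so $s\in U$. Thus
$\wpre_a(D)=\Base_a(D)\cup U$, which is a union of blocks.
\end{proof}

\begin{theorem}\label{th:correct}
$\WB$ returns $\Pwb$ after at most $5k$ iterations of its while-loop.
\end{theorem}
\begin{proof}
The invariants hold initially. By Lemma~\ref{le:scan}, only essential
edges are recorded or used for splitting. So $\Inv_3$ is preserved, and so
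is $\Inv_1$ by Theorem~\ref{th:basic}. The same lemma gives $\Inv_2$ for
the lists that become complete. An iteration either splits a block, which
happens at most $k-1$ times, or raises a level, which happens at most
twice for each node. At the end all lists are complete, so
$P\preceq\Pwb$ by $\Inv_2$ and Theorem~\ref{th:shell}~(ii).
\end{proof}

To obtain the essential edges of $\Pwb$, discard all lists, set all levels
to $0$ and run the while-loop again. No split occurs, and by
Lemma~\ref{le:scan} the lists then describe exactly these edges.

\section{Complexity}

\subsection{Data Structures}\label{sec:ds}

Only the stability test and $\Split$ access individual states. They use
the following structures, in which all lists are doubly linked. The
\emph{clock} is the number of splits performed so far.

\begin{itemize}
\item[(i)] A state $s$ stores its incoming and outgoing transitions, a
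pointer to the record of its block, and the number $\inert(s)$ of its
outgoing inert transitions. Its \emph{weight} $w(s)$ is one plus its
in-degree plus its out-degree. The weight of a set is the sum of the
weights of its states, so $w(\Sigma)=n+2m$.

\item[(ii)] The record of a block stores its weight, its leaf in the
splitting tree, its states and a separate list of its bottom states.
Bottom states are appended to this list and \emph{stamped} with the
current clock. In a split, one half keeps the record and the other half is
moved to a new one.

\item[(iii)] The transitions with the same label, source block and target
block form a \emph{bundle}, stored as a list together with its length and
pointers to the two block records. We identify an edge with its bundle;
inert transitions are also kept in bundles. A transition points to its
bundle, and a block record lists the bundles that enter it. The
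$a$-transitions from one state into one block share a \emph{counter} that
holds their number.

\item[(iv)] A bundle $\beta$ with source block $B$ stores an integer
$\last(\beta)$ and two lists $\New(\beta)$ and $\Lost(\beta)$. A bottom
state of $B$ is \emph{fresh} for $\beta$ if its stamp exceeds
$\last(\beta)$. The fresh states form a suffix of the bottom list of $B$.
\end{itemize}
The two lists of a bundle satisfy the following invariants.
\begin{itemize}
\item[$\Inv_4$:] $\New(\beta)$ lists the transitions of $\beta$ whose
source is a bottom state that is fresh for $\beta$.
\item[$\Inv_5$:] $\Lost(\beta)$ is a list of at most $|\beta|$ distinct
states. Those of them that lie in $B$ are exactly the bottom states of $B$
that are not fresh for $\beta$ and have no transition in $\beta$.
\end{itemize}
To \emph{reset} $\beta$ means to set $\last(\beta):=-1$, empty
$\Lost(\beta)$, and fill $\New(\beta)$ with the transitions of $\beta$
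whose source is a bottom state. This establishes both invariants.
Initially all bundles are reset. The whole initialization takes
$O(n+m)$-time by bucket sorting.

\paragraph*{Testing an Edge.}
Call a bottom state of $B$ \emph{missing} if it has no transition in
$\beta$. So $\beta$ is stable iff no state is missing. To enumerate the
missing states, first flag the sources of the transitions in
$\New(\beta)$. Then output the members of $\Lost(\beta)$ that lie in $B$,
followed by the unflagged fresh states. By $\Inv_4$ and $\Inv_5$, each
missing state is output once and no other state is output. Put
\[
c(\beta)=1+|\New(\beta)|+|\Lost(\beta)|.
\]
The first $j$ outputs take $O(c(\beta)+j)$-time, since at most $c(\beta)$
candidates are skipped. The test asks for one output. If there is none, it
\emph{clears} $\beta$: it empties both lists and sets $\last(\beta)$ to the
clock. This preserves the invariants.

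\paragraph*{Finding the Lighter Half.}
If $\beta=(B,a,C)$ is unstable, we run two searches, as in~\cite{gjkw17}.

The first computes $R=\Reach(B,a,C)$ by going backwards along inert
transitions from the sources of $\beta$. It takes $O(w(R))$-time.

The second computes $L=B\smallsetminus R$. A state of $B$ is in $L$ iff it
has no transition in $\beta$ and all its inert successors are in $L$. The
search collects the missing states as they are enumerated. For each inert
transition $s\tr{\tau}t$ into a collected state $t$, it decrements a
temporary copy of $\inert(s)$, created on first use. When this copy
reaches zero, it scans the outgoing transitions of $s$ and collects $s$ if
none is in $\beta$. As there are no $\tau$-cycles, exactly the states of
$L$ are collected. Let $F$ be the set of states that become bottom states
through this split. A state that is scanned but not collected lies in $R$
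and has all its inert successors in $L$, so it belongs to $F$. Hence the
second search takes $O(c(\beta)+w(L)+w(F))$-time.

The searches take elementary steps in turn. A search is abandoned when the
states that it has collected weigh more than $w(B)/2$, which can happen to
at most one of them. We stop as soon as one search finishes, and call its
result $Z$. Then $w(Z)\leq w(B)/2$. The time spent, including the removal
of flags and temporary copies, is proportional to that of the finishing
search. It is therefore in $O(c(\beta)+w(Z)+w(F))$.

\paragraph*{Updating the Structures.}
The split is completed in four steps.
\begin{enumerate}
\item Clear $\beta$, and then advance the clock. Remove the states of $Z$
from the lists of the old record and give them a new record. Update $P$
and the splitting tree.
\item Remove each transition with an end in $Z$ from its bundle $\gamma$
and from $\New(\gamma)$, and put it into a new bundle. If its target is in
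$Z$, also transfer it to a new counter. If the old counter drops to zero,
and the source $s$ is a bottom state outside $Z$ that is not fresh for
$\gamma$, add $s$ to $\Lost(\gamma)$. Delete empty bundles and zero
counters.
\item For each $\tau$-transition between the two halves, decrement
$\inert$ of its source. Append the bottom states of $Z$ to the new record.
Append the states of $F\smallsetminus Z$ to the bottom list of the old
record, and add each of their outgoing transitions to the list $\New$ of
its bundle.
\item Reset all new bundles. Also reset each old bundle $\gamma$ that lost
a transition and now has $|\Lost(\gamma)|>|\gamma|$.
\end{enumerate}
In step~2, ``bottom'' refers to the partition before the split. An old
bundle gives rise to at most three new ones, according to which ends of a
transition lie in $Z$, and an old counter gives rise to at most one. They
are reached in constant time through temporary pointers in the old
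objects.

\begin{lemma}\label{le:update}
These steps restore $\Inv_4$ and $\Inv_5$.
\end{lemma}
\begin{proof}
Bundles that are reset satisfy both invariants, so consider an old bundle
$\gamma$ that is neither reset nor deleted.

If $\gamma=\beta$, then $Z=L$, because $Z=R$ would empty $\beta$. All
missing states lie in $L$ and leave the record in step~1. After that step,
the invariants therefore hold for the cleared $\beta$ with respect to the
bottom states that remain. The same is true for every $\gamma\neq\beta$.

The only states that become fresh for $\gamma$ are in
$F\smallsetminus Z$, and step~3 lists their transitions. This gives
$\Inv_4$. A bottom state $s$ that stays in the source record keeps its
stamp, and it loses a transition of $\gamma$ only if the target is in $Z$.
It loses the last one exactly when its counter drops to zero. At that
moment it is added to $\Lost(\gamma)$ iff it is not fresh. This happens at
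most once, since a bundle gains transitions only in the split that creates
it. Step~4 guarantees the bound on the length, and $\Inv_5$ follows.
\end{proof}

\subsection{Space and Time Complexity}

\begin{theorem}\label{th:complexity}
$\WB$ computes $\Pwb$ and its essential edges in time
\[
O\bigl((n+m)\log k+k\,(e+|\Act|(k+e_\tau))\bigr)
\]
and space $O(n+m)$. If all states are reachable from one state and
$m\geq 1$, the time is in $O(m\log k+|\Act|\,ke)$.
\end{theorem}
\begin{proof}
We bound the costs in four points.
\begin{itemize}
\item[(A)] At any time, the stored lists $\In_a(D)$, over all blocks $D$,
have at most $e_a$ entries.

\textit{Proof.} By $\Inv_3$ and Lemma~\ref{le:persist}, each entry
$W\in\In_a(D)$ yields an essential edge $(W',a,D')$ of $\Pwb$ with
$W'\subseteq W$ and $D'\subseteq D$. Different current blocks $D$ are
disjoint, and so are different members of one list. Hence different
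entries yield different edges.

\item[(B)] Apart from tests and splits, an iteration of the while-loop
takes $O(e+|\Act|(k+e_\tau))$-time. It performs at most $|\Act|k$ tests.

\textit{Proof.} We keep $\In_\tau(D)$ with the block $D$. For each visible
$a$, we keep all the lists $\In_a$ together as one list of pairs $(W,D)$.
Choosing $D$ takes $O(k)$-time. At most $|\Act|k$ bundles enter $D$, and we
distribute them by label. Before $\Scan(a,D)$, those with label $a$ are
noted in their source records, so that edges are recognized in constant
time. Between two unmarkings, $\Mark$ expands each node at most once. By
(A), a call $\Scan(a,D)$ thus takes $O(k+e_\tau+e_a)$-time, and it makes at
most $k$ tests. Discarding lists takes $O(|\Act|+e)$-time.

\item[(C)] The sum of $w(Z)$ over all splits is at most $(n+2m)\log k$,
and the sum of $w(F)$ is at most $n+2m$.

\textit{Proof.} Whenever $s\in Z$, the weight of the block of $s$ is at
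least halved. This weight starts at $w(\Sigma)$ and ends at $w(\Pwb(s))$.
By concavity of the logarithm,
\[
\sum w(Z)\leq\sum_{E\in\Pwb}w(E)\log_2\frac{w(\Sigma)}{w(E)}
\leq w(\Sigma)\log_2k .
\]
A bottom state remains a bottom state, so the sets $F$ are pairwise
disjoint.

\item[(D)] All tests and splits take $O((n+m)\log k+|\Act|k^2)$-time.

\textit{Proof.} We first count the entries ever inserted into lists $\New$
and $\Lost$. Initialization inserts at most $m$. Steps~2 and~3 and the
resetting of new bundles insert $O(w(Z)+w(F))$ per split. Resetting an old
bundle inserts fewer entries into $\New$ than it removes from $\Lost$, and
entries of $\Lost$ are created only in step~2. By (C), the total is in
$O((n+m)\log k)$.

A tested bundle is always cleared, either by the test or in step~1. So its
cost $c(\beta)$ is a constant plus the number of entries removed.
Resetting or deleting an old bundle also costs a constant plus a multiple
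of the number of entries removed. All other work in a split is in
$O(w(Z)+w(F))$. Finally, there are $O(|\Act|k^2)$ tests, by (B) and
Theorem~\ref{th:correct}.
\end{itemize}
There are $O(k)$ iterations, also counting the second run that lists the
essential edges. The first time bound therefore follows from (B) and (D).
The second uses $n\leq m+1$ and $k\leq e+1$.

As for space, there are $O(m)$ bundles and counters. The lists $\New$ and
$\Lost$ have $O(m)$ entries by $\Inv_4$ and $\Inv_5$. The tree has fewer
than $2k\leq 2n$ nodes, and the lists $\In_a$ have at most $e\leq m$
entries by (A).
\end{proof}

\begin{example}\label{ex:gap}
Take states $c_0,\dots,c_r$ and $d_0,\dots,d_r$ with $c_i\tr{b}d_i$ for all
$i$, and with $c_i\tr{\tau}c_{i-1}$ and $d_i\tr{b}d_{i-1}$ for $i\geq1$. For
$0\leq i<j<r$, add a state $x_{ij}$ with $a$-transitions to $c_i$, $c_j$ and
$c_r$. Add an initial state with $b$-transitions to all the $x_{ij}$. The
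$c_i$ are pairwise inequivalent, as $c_i$ can perform $i+1$ actions $b$ and
no more. The $x_{ij}$ are all weakly bisimilar, so $k,e\in\Theta(r)$. No
two of them are branching bisimilar, since an $a$-transition of one would
have to be answered by a single transition of the other. Thus $n$, $m$ and
$m_{\mathrm{br}}$ are in $\Theta(r^2)$. The earlier bounds are at least of
order $m^{3/2}$ here, while $\WB$ runs in $O(m\log m)$-time. \qed
\end{example}

When two systems are compared, the parameters $k$ and $e$ can be replaced
by the size of the smaller one, whether or not they turn out to be
equivalent.

\begin{corollary}\label{co:check}
Weak bisimilarity of two LTSs with initial states, of sizes $M\geq N$, can
be decided in $O(M\log N+|\Act|N^2)$-time and $O(M)$-space.
\end{corollary}
\begin{proof}
Remove unreachable states, contract $\tau$-cycles and form the disjoint
union. Let $S$ be the part that comes from the system of size $N$.

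Suppose that the initial states are weakly bisimilar. By induction on
paths, every class of the union then contains a state of $S$, so that
$k\leq N$. Let $(B,a,C)$ be an essential edge of $\Pwb$, and pick
$s\in B\cap S$. The edge is stable by Theorem~\ref{th:basic}. So from $s$
one reaches an $a$-transition from $B$ to $C$, and this transition belongs
to $S$. Different edges give different transitions, so that $e\leq N$.

Now run $\WB$ for the number of steps that Theorem~\ref{th:complexity}
allows when $k,e\leq N$. If it has not halted, the systems are
inequivalent. Otherwise compare the blocks of the two initial states.
\end{proof}

\section{A Matching Lower Bound}

The $k$-Cycle Hypothesis of Ancona, Henzinger, Roditty, Vassilevska
Williams and Wein~\cite{ahrvw19} asserts the following, where we write
$\ell$ for the cycle length. For every $\varepsilon>0$ there is an $\ell$
such that no $O(m^{2-\varepsilon})$-time algorithm decides whether a
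directed graph with $m$ arcs has a cycle of length $\ell$. Several other
fine-grained hypotheses were refuted in 2026~\cite{av26,fis26}. We know of
no refutation of this one, and the reductions below hold independently of
it.

\begin{lemma}\label{le:reduction}
Given a directed acyclic graph $G$ and pairs of vertices
$(u_1,v_1),\dots,(u_r,v_r)$ with $r\geq 1$, one can build in linear time an
acyclic LTS over $\{\tau,a,b\}$ with states $p,q$ such that $p\approx q$ iff
some $v_i$ is reachable from $u_i$.
\end{lemma}
\begin{proof}
Label the arcs of $G$ with $\tau$. Add states $d_0,\dots,d_r$ and, for
$1\leq i\leq r$, states $x_i,y_i$ and transitions
\[
d_i\tr{b}d_{i-1},\qquad v_i\tr{b}d_i,\qquad
x_i\tr{a}u_i,\qquad y_i\tr{a}u_i,\qquad y_i\tr{a}v_i .
\]
We claim that $x_i\approx y_i$ iff $v_i$ is reachable from $u_i$. If it is
reachable, then the identity together with $(x_i,y_i)$ and $(y_i,x_i)$ is a
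weak bisimulation. Conversely, if $x_i\approx y_i$, then
$x_i\wtr{a}z\wtr{b}z'$ for some $z'\approx d_i$. Necessarily $z'=d_j$ for
some $j$ such that $v_j$ is reachable from $u_i$. Since $d_j$ can perform
$j$ actions $b$ and no more, $j=i$.

It remains to take the disjunction of these $r$ equivalences. We use the
standard gadget based on Defender's forcing~\cite{js08,cbw12}. Let $[s,t]$
denote a new state whose only transitions are an $a$-transition to $s$ and
a $b$-transition to $t$. Put $p_1=x_1$ and $q_1=y_1$. For $i\geq2$, let
\begin{itemize}
\item[--] $p_i$ have $a$-transitions to $[p_{i-1},x_i]$ and
$[q_{i-1},y_i]$;
\item[--] $q_i$ have $a$-transitions to $[p_{i-1},y_i]$ and
$[q_{i-1},x_i]$.
\end{itemize}
None of these states has a $\tau$-transition. Hence, among them,
$[s,t]\approx[s',t']$ iff $s\approx s'$ and $t\approx t'$. If
$p_{i-1}\approx q_{i-1}$ or $x_i\approx y_i$, then the successors of $p_i$
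and $q_i$ are equivalent in pairs, so $p_i\approx q_i$. Conversely, if
$p_i\approx q_i$, then $[p_{i-1},x_i]$ is equivalent to a successor of
$q_i$, which gives $x_i\approx y_i$ or $p_{i-1}\approx q_{i-1}$. Take
$p=p_r$ and $q=q_r$.
\end{proof}

\begin{theorem}\label{th:lower}
Let $0<\varepsilon\leq1$. Suppose that weak bisimilarity of two acyclic
LTSs of size at most $N$ over $\{\tau,a,b\}$ can be decided in
$O(N^{2-\varepsilon})$-time. Then, for every fixed $\ell\geq 3$, directed
cycles of length $\ell$ can be detected in
$O(m^{2-\varepsilon}\log m)$-time, and the $k$-Cycle Hypothesis fails.
\end{theorem}
\begin{proof}
After deleting isolated vertices, the graph has $O(m)$ vertices. We use
colour coding~\cite{ayz95,nss95}: for fixed $\ell$, one can list in
$O(m\log m)$-time a family of $O(\log m)$ colourings with colours
$0,\dots,\ell-1$ such that any $\ell$ vertices get distinct colours under
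one of them. Close this family under permutations of the colours. Then
every $\ell$-cycle is coloured $0,\dots,\ell-1$, in this order, by some
member.

For each colouring, keep the arcs from colour $i$ to colour $i+1$, for
$i<\ell-1$. Redirect each arc from colour $\ell-1$ to a vertex $u$ of
colour $0$ to a new copy $u'$ of $u$, and delete all other arcs. The
resulting graph is acyclic. Some $u$ reaches its copy $u'$ iff there is an
$\ell$-cycle coloured in order. Apply Lemma~\ref{le:reduction} to the pairs
$(u,u')$, and compare two copies of the resulting LTS with initial states
$p$ and $q$. Both have size $O(m)$.
\end{proof}

\begin{corollary}
Assume the $k$-Cycle Hypothesis, and fix $\gamma\geq1$ and
$\varepsilon>0$. Weak bisimilarity of two LTSs over three actions, of sizes
$N$ and $M=\Theta(N^\gamma)$, cannot be decided in
$O((M+N^2)^{1-\varepsilon})$-time.
\end{corollary}
\begin{proof}
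Let $\gamma<2$. Prefixing an initial state with a path of
$\tau$-transitions preserves weak bisimilarity. So any instance of
Theorem~\ref{th:lower} can be padded to the required sizes in
$O(N^\gamma)$-time, and would then be solved in
$O(N^\gamma+N^{2-2\varepsilon})$-time.

Let $\gamma\geq2$. Two paths of $\tau$-transitions, of any lengths, are
weakly bisimilar. They cease to be so if any one label is changed to $a$.
Hence $\Omega(M)$ labels must be read.
\end{proof}

\section{Conclusion}

For a fixed alphabet, weak bisimilarity can be computed in
$O(m\log k+ke)$-time and linear space, where $k$ and $e$ measure the
smallest equivalent system. Checking an implementation of size $M$ against
a specification of size $N$ takes $O(M\log N+N^2)$-time, which is optimal
up to subpolynomial factors under the $k$-Cycle Hypothesis. Under that
hypothesis, weak bisimilarity is thus harder than branching bisimilarity,
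but the extra cost depends only on the size of the observable behaviour.

Some questions remain. On dense systems that admit little reduction,
saturation by fast matrix multiplication is still asymptotically faster,
and we do not know whether the term $ke$ can be replaced by
$k^{\omega+o(1)}$. We also do not know whether the factor $|\Act|$ can be
removed. Finally, $\WB$ has not been implemented, and its practical merit
remains to be assessed.

\end{document}
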